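# Norm-preserving extension and holomorphic retracts in dimension three and higher

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kosiński and McCarthy proved that a relatively polynomially convex set with the norm-preserving extension property is a holomorphic retract if the ambient domain lies in $\mathbb C^2$ and is either strictly convex or strongly linearly convex with $C^3$ boundary. We settle both cases in higher dimensions. For strongly linearly convex domains the statement holds in every dimension, with only $C^2$ boundary. In fact, every closed totally geodesic set is a retract. For strictly convex domains it fails in every dimension $d\ge3$. We also construct a Carathéodory set without the extension property, and show that scalar norm-preserving extension does not imply its matrix-valued version.

## 1. Introduction

Let $\Omega\subset\mathbb C^d$ be a bounded domain and $V\subset\Omega$ a nonempty set. A function on $V$ is *holomorphic* if it is locally the restriction of a holomorphic function. Put
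$$c_V(z,z')=\sup\{|f(z')|:\ f:V\to\mathbb D\text{ holomorphic},\ f(z)=0\}.$$
A *geodesic* of $\Omega$ is a holomorphic map $\mathbb D\to\Omega$ with a holomorphic left inverse $\Omega\to\mathbb D$. We consider five properties.

- **(R)** $V$ is a *retract*: some holomorphic map $\Omega\to V$ is the identity on $V$.
- **(E∞)** Every bounded holomorphic function on $V$ extends holomorphically to $\Omega$ with the same supremum norm.
- **(E)** The same holds for restrictions of polynomials to $V$. This is the *extension property*.
- **(C)** $V$ is a *Carathéodory set*: $c_V=c_\Omega$ on $V\times V$.
- **(TG)** $V$ is closed in $\Omega$ and *totally geodesic*: any two distinct points of $V$ lie on a geodesic of $\Omega$ contained in $V$.

Clearly (R) implies (E∞), which implies (E) and (C).

We call $V$ *relatively polynomially convex* if the polynomial hull of $\overline V$ meets $\Omega$ exactly in $V$. A convex domain is *strictly convex* if its boundary contains no segment. A domain is *strongly linearly convex* if it has a $C^2$ defining function whose real Hessian is positive definite on every complex tangent space of the boundary. Strongly convex domains are examples.

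### Previous results

For relatively polynomially convex $V$, Agler and McCarthy [AM] proved (E)⇒(R) in the bidisc. Kosiński and McCarthy [KM1] proved it in balls of any dimension. They also proved it in strictly convex domains and in $C^3$ strongly linearly convex domains when $d=2$. For $d\ge3$ they obtained (TG), and in the strongly linearly convex case also that $V$ is a submanifold. Kosiński and Zwonek [KZ] observed that such arguments use only (C).

Sets with (E) but not (R) are known in some domains that are not strictly convex [ALY, AKM1]. The recent paper [KM2] classifies the algebraic Carathéodory sets in polydiscs. Its §2.1 surveys the known implications and notes that no example with (C) but without (E∞) is known.

### New results

**Theorem A.** *Let $\Omega\subset\mathbb C^d$, $d\geq2$, be a bounded strongly linearly convex domain with $C^2$ boundary, and let $\emptyset\ne V\subset\Omega$.*

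1. *(TG) and (R) are equivalent. The retraction can be chosen so that its fibres are intersections of $\Omega$ with complex affine subspaces.*
2. *If $V$ is relatively polynomially convex, then (R), (E∞), (E), (C) and (TG) are all equivalent.*

Let $\mathbb B$ be the unit ball of $\mathbb C^2$.

**Theorem B.** *There is a bounded, balanced, strictly convex domain $\Omega\subset\mathbb C^3$ such that $V=\Omega\cap(\mathbb C^2\times\{0\})$ equals $\mathbb B\times\{0\}$, has (E∞), and is not a retract. Moreover, the column-valued function $(z_1,z_2)^T$ on $V$ has no norm-preserving holomorphic extension to $\Omega$.*

The last assertion gives a negative answer to [AKM2, Question 1.4], which asks whether (E∞) implies its matrix-valued version.

**Theorem C.** *There is a bounded, balanced, strictly convex domain $\Omega\subset\mathbb C^3$ such that $V=\Omega\cap(\mathbb C^2\times\{0\})$ equals $\mathbb B\times\{0\}$ and has (C) and (TG), but the polynomial $2z_1z_2$ has no norm-preserving extension from $V$.*

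In both examples $V$ is relatively polynomially convex, and $\partial\Omega$ is real analytic and strongly convex outside the sphere $\partial\mathbb B\times\{0\}$. So the smoothness in Theorem A cannot be dropped even along that sphere. There are strictly convex examples of both kinds in every dimension $d\ge3$. We do not decide the case of smooth strictly convex domains whose Hessian degenerates in complex tangent directions.

Theorem A rests on Lempert's theory [L1, L2]. Its main step is that the covectors dual to geodesics in $V$ form a holomorphic vector bundle. This has an analogue in Teichmüller theory, due to Wright [W] and Benirschke–Serván [BS]. We prove it by counting dimensions on the boundary circle of a geodesic.

Throughout, $c$ and $C$ denote positive constants that may change from line to line.

## 2. Geodesics

In Sections 2 and 3, $\Omega=\{r<0\}$ is as in Theorem A. Write $x\cdot y=\sum x_jy_j$ and $\nu=(\partial r/\partial z_1,\dots,\partial r/\partial z_d)$.

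We use the following known facts. For (L0) see [APS, Ch. 2]. The others are due to Lempert [L2]; see [KW] for $C^2$ boundaries.

**(L0)** If $y\in\partial\Omega$ and $x\in\overline\Omega\setminus\{y\}$, then $(x-y)\cdot\nu(y)\ne0$.

**(L1)** The Kobayashi and Carathéodory distances coincide. So do the infinitesimal metrics, which we denote by $\kappa(z,v)$. For $z\ne z'$ there is a unique geodesic with $\varphi(0)=z$ and $\varphi(t)=z'$ for some $t\in(0,1)$, and then $t=c_\Omega(z,z')$. For $v\neq0$ there is a unique geodesic $\varphi_{z,v}$ with $\varphi_{z,v}(0)=z$ and $\varphi_{z,v}'(0)=v/\kappa(z,v)$.

**(L2)** Every geodesic $\varphi$ is of class $C^{1/2}$ on $\overline{\mathbb D}$ and maps $\mathbb T$ into $\partial\Omega$. It has a *dual map* $\tilde\varphi$, holomorphic on $\mathbb D$ and $C^{1/2}$ on $\overline{\mathbb D}$, such that
$$\varphi'\cdot\tilde\varphi=1\ \text{ on }\mathbb D,\qquad \tilde\varphi(\zeta)=\zeta p(\zeta)\nu(\varphi(\zeta))\ \text{ on }\mathbb T,\quad p>0.$$

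**(L3)** For $x\in\Omega$, the function $(x-\varphi)\cdot\tilde\varphi$ has exactly one zero $F_\varphi(x)$ in $\overline{\mathbb D}$, counted with multiplicity. The map $F_\varphi:\Omega\to\mathbb D$ is a holomorphic left inverse of $\varphi$.

We record some consequences. The function
$$G=\zeta^{-1}(\varphi-\varphi(0))\cdot\tilde\varphi$$
has no zeros on $\overline{\mathbb D}$, and $G(0)=1$. For two dual maps of $\varphi$, the quotient of the corresponding functions $G$ is real on $\mathbb T$, hence equals $1$. So the dual map is unique. For $m\in\operatorname{Aut}\mathbb D$, the dual map of $\varphi\circ m$ is therefore $(\tilde\varphi\circ m)/m'$.

Implicit differentiation gives $dF_\varphi=\tilde\varphi(0)$ at $\varphi(0)$, so
$$|v\cdot\tilde\varphi(0)|\le\kappa(\varphi(0),v)\qquad(v\in\mathbb C^d).\tag{1}$$
Finally, $\kappa$ is locally Lipschitz by the Cauchy estimates, because it is the Carathéodory metric.

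**Lemma 1.** *The map $(z,v)\mapsto(\varphi_{z,v},\tilde\varphi_{z,v})$, $v\ne0$, is continuous in the uniform norm on $\overline{\mathbb D}$.*

*Proof.* We follow Lempert's a priori estimates. Let $\varphi(0)$ range over a compact subset of $\Omega$. Let $\delta$ be the distance to $\partial\Omega$ and $k$ the Kobayashi distance. Since $\Omega$ is strongly pseudoconvex, we have the standard estimates [JP]
$$\kappa(x,v)\ge c|v|\delta(x)^{-1/2},\qquad k(\varphi(0),x)\le C-\tfrac12\log\delta(x).$$
They give $\delta(\varphi(\zeta))\le C(1-|\zeta|)$, and then $|\varphi'(\zeta)|\le C(1-|\zeta|)^{-1/2}$. Thus $\varphi$ is uniformly bounded in $C^{1/2}$.

On $\mathbb T$ we have $G=pg$, where $g=(\varphi-\varphi(0))\cdot\nu(\varphi)$. The function $g$ is bounded in $C^{1/2}$, and is bounded away from $0$ by (L0). Now $\operatorname{Im}\log G$ is a continuous branch of $\arg g$ with mean zero, so it is bounded in $C^{1/2}$. By Privalov's theorem, so are $\log G$ and $\log p$.

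If $(z_n,v_n)\to(z,v)$, the corresponding pairs are therefore uniformly precompact. Any limit consists of a geodesic and its dual map, by tautness of $\Omega$ and Montel's theorem for the left inverses. By uniqueness, the limit is $(\varphi_{z,v},\tilde\varphi_{z,v})$. ∎

Define
$$\xi(z,v)=\kappa(z,v)\,\tilde\varphi_{z,v}(0),\qquad \xi(z,0)=0.$$
Then $\xi$ is continuous, $v\cdot\xi(z,v)=\kappa(z,v)^2$, and $\xi(z,\lambda v)=\bar\lambda\,\xi(z,v)$.

**Lemma 2.** *Every $(z_0,v_0)$ with $v_0\ne0$ has a neighbourhood on which $(z,v)\mapsto(\varphi_{z,v},\tilde\varphi_{z,v})$ is Lipschitz into the Hardy space $H^2(\mathbb D,\mathbb C^{2d})$, and on which*
$$\operatorname{Re}\big[(v_1-v)\cdot(\xi(z,v_1)-\xi(z,v))\big]\ge c|v_1-v|^2.\tag{2}$$

*Proof.* Write $\|\cdot\|$ for the $L^2(\mathbb T)$ norm. Let $\varphi,\varphi_1$ be the geodesics for two parameters $(z,v),(z_1,v_1)$ in the neighbourhood, with weights $p,p_1$. Put
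$$X=\varphi_1-\varphi,\quad Y=\tilde\varphi_1-\tilde\varphi,\quad A=X\cdot\tilde\varphi,\quad \sigma=p_1/p-1.$$
By Lemma 1, shrinking the neighbourhood makes $\|X\|_\infty$ and $\|\sigma\|_\infty$ as small as we wish. On $\mathbb T$,
$$Y=\sigma\tilde\varphi+\zeta p_1\big(\nu(\varphi_1)-\nu(\varphi)\big).\tag{3}$$

Since $r(\varphi)=r(\varphi_1)=0$ on $\mathbb T$, Taylor's formula gives $|\operatorname{Re}(\bar\zeta A)|\le C|X|^2$. The $H^2$ norm of a function vanishing at $0$ is $\sqrt2$ times the norm of its real part. Applying this to $(A-A(0)-A'(0)\zeta)/\zeta$ gives
$$\|A\|\le C\big(|A(0)|+|A'(0)|+\|X\|_\infty\|X\|\big).\tag{4}$$

For small $X$, strong linear convexity gives
$$\operatorname{Re}\big[X\cdot(\nu(\varphi_1)-\nu(\varphi))\big]\ge c|X|^2-C|X\cdot\nu(\varphi)|^2.$$
Since $\sigma$ is small and real, (3) yields $\operatorname{Re}(\bar\zeta X\cdot Y)\ge c|X|^2-C|A|^2$. Integrate over $\mathbb T$, use (4), and absorb the term containing $\|X\|_\infty$. This gives
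$$\|X\|^2\le C\big(|A(0)|^2+|A'(0)|^2+|\operatorname{Re}(X\cdot Y)'(0)|\big).\tag{5}$$

To estimate $Y$, let $b=(\varphi-\varphi(0))/(\zeta G)$. This map is holomorphic and uniformly bounded, with $b\cdot\tilde\varphi=1$ and $b(0)=\varphi'(0)$. By (3), $b\cdot Y=\sigma+O(|X|)$ on $\mathbb T$, so $\operatorname{Im}(b\cdot Y)=O(|X|)$. Also
$$(b\cdot Y)(0)=-X'(0)\cdot\tilde\varphi_1(0)=O(\|X\|).$$
Hence $\|b\cdot Y\|$, then $\|\sigma\|$, and then $\|Y\|$ are at most $C\|X\|$.

With $D=|X(0)|+|X'(0)|$, inequality (5) now gives $\|X\|^2\le C(D^2+D\|X\|)$. Therefore $\|X\|+\|Y\|\le CD$. Since $v/\kappa(z,v)$ is locally Lipschitz, the first assertion follows.

For (2), let $z_1=z$. Write $e=\varphi'(0)$, $\eta=\tilde\varphi(0)$, $\kappa=\kappa(z,v)$, and similarly $e_1,\eta_1,\kappa_1$. Then $A(0)=0$ and
$$S:=\operatorname{Re}(X\cdot Y)'(0)=\operatorname{Re}(1-e_1\cdot\eta)+\operatorname{Re}(1-e\cdot\eta_1).$$
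By (1), both summands are nonnegative and $|A'(0)|^2=|1-e_1\cdot\eta|^2\le2S$. So (5) gives $|e_1-e|^2\le CS$. The left side of (2) equals $(\kappa_1-\kappa)^2+\kappa\kappa_1S$, and (2) follows. ∎

## 3. Proof of Theorem A

Suppose $R$ is a retraction onto $V$. Then $V$ is closed. If a geodesic $\varphi$ passes through two points of $V$, then $F_\varphi\circ R\circ\varphi$ has two fixed points and is the identity. So $R\circ\varphi$ is a geodesic in $V$ through these points. This proves (R)⇒(TG).

For the converse, assume (TG). We may suppose that $V$ has more than one point.

### Step 1. $V$ is a complex manifold

For $z\in V$ put
$$T_z=\{0\}\cup\{v\ne0:\varphi_{z,v}(\mathbb D)\subset V\}.$$
This set is nonzero and invariant under complex scalars. It has the following property.

$(*)$ *If $x_n\ne y_n$ in $V$ both tend to $z$, and $(y_n-x_n)/|y_n-x_n|\to v$, then $v\in T_z$.*

Indeed, take geodesics in $V$ with $\varphi_n(0)=x_n$ and $\varphi_n(t_n)=y_n$, $t_n>0$. Then $t_n\to0$, $|\varphi_n'(0)|\ge c$, and $y_n-x_n=t_n\varphi_n'(0)+O(t_n^2)$. By Lemma 1, $\varphi_n\to\varphi_{z,v}$. Since $V$ is closed, $v\in T_z$.

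For $v,v'\in T_z$ there are curves $z+sv+O(s^2)$ and $z-sv'+O(s^2)$ in $V$. By $(*)$, $v+v'\in T_z$. Thus $T_z$ is a complex subspace.

Let $\pi$ be the orthogonal projection onto $T_z$. By $(*)$ again, $|x-y|\le2|\pi(x-y)|$ for all $x,y\in V$ near $z$. Near $0\in T_z$ define a map into $V$ by
$$v\mapsto\varphi_{z,v}(\kappa(z,v)),\qquad 0\mapsto z.$$
It is continuous and injective, by Lemma 1 and (L1). By invariance of domain, its composition with $\pi$ is open near $0$. Hence, near $z$, the set $V$ is the graph of a Lipschitz map over an open subset of $T_z$.

At a point $x$ where this graph is differentiable, its tangent space equals $T_x$, by $(*)$ and the definition of $T_x$. So the Lipschitz map satisfies the Cauchy–Riemann equations almost everywhere and is holomorphic.

Thus $V$ is a connected complex submanifold, of some dimension $m\ge1$, and $T_zV=T_z$ for all $z\in V$.

### Step 2. The dual covectors form a holomorphic bundle

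Define
$$\mathcal L:TV\setminus0\to T^*V\setminus0,\qquad \mathcal L(z,v)=\big(z,\xi(z,v)|_{T_z}\big).$$
This map preserves base points, is locally Lipschitz, and satisfies (2) on the fibres. Hence it is locally bi-Lipschitz.

It is injective. Indeed, for $v\ne v_1$ in $T_z$, the continuous function
$$s\mapsto\operatorname{Re}\big[(v_1-v)\cdot\xi(z,v+s(v_1-v))\big]$$
is locally strictly increasing except possibly at one point, so it is strictly increasing.

It is also surjective. The image of $T_z\setminus0$ in the connected set $T_z^*\setminus0$ is open by invariance of domain and closed by homogeneity.

We may therefore define
$$E(z,\eta)=\xi(\mathcal L^{-1}(z,\eta))\in\mathbb C^d.$$
This map is locally Lipschitz on $T^*V\setminus0$. It satisfies $E(z,\eta)|_{T_z}=\eta$ and $E(z,\lambda\eta)=\lambda E(z,\eta)$.

**Lemma 3.** *$E$ extends holomorphically to $T^*V$ and is linear on each fibre.*

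*Proof.* Put $\psi_{z,v}=\kappa(z,v)\tilde\varphi_{z,v}$. By Lemma 2 and Rademacher's theorem for Hilbert-valued maps, the map
$$TV\setminus0\ni(z,v)\mapsto(\varphi_{z,v},\psi_{z,v})\in H^2$$
is differentiable almost everywhere. Fix a point $(z,v)$ of differentiability, with value $(\varphi,\psi)$. Let $(X_j,Y_j)$, $1\le j\le4m$, be the partial derivatives there in real local coordinates.

All the geodesics in this family lie in $V$, so $X_j(\zeta)\in T_{\varphi(\zeta)}V$ for $\zeta\in\mathbb D$. Passing to radial limits, the complex span $W_\zeta$ of the $X_j(\zeta)$ has dimension at most $m$ for almost every $\zeta\in\mathbb T$.

The difference quotients converge almost everywhere on $\mathbb T$ along a subsequence. So we may differentiate the boundary relations in (L2). Almost everywhere on $\mathbb T$ we obtain
$$\operatorname{Re}\big(X_j\cdot\nu(\varphi)\big)=0,\qquad Y_j-\zeta\,\kappa(z,v)\,p\,D\nu(\varphi)X_j\in\mathbb R\psi,\tag{6}$$
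where $D\nu$ is the real differential.

Some real combination $X$ of the $X_j$ has $X(0)=v$. Then $X\cdot\psi\in H^2$ is nonzero at $0$, hence nonzero almost everywhere on $\mathbb T$. For almost every $\zeta$, the first condition in (6) therefore defines a proper real subspace of $W_\zeta$, of real dimension at most $2m-1$. By the second condition, the vectors $(X_j(\zeta),Y_j(\zeta))$ lie in a real space of dimension at most $2m$. Their complex span then has complex dimension at most $2m$.

So every minor of order $2m+1$ of the matrix with columns $(X_j,Y_j)$ vanishes almost everywhere on $\mathbb T$. These minors belong to $H^{2/(2m+1)}$, so they vanish identically. In particular, the real span $J$ of the vectors $(X_j(0),Y_j(0))$ lies in a complex space of dimension at most $2m$.

On the other hand, $J$ is the image of the differential of $(z,v)\mapsto(z,\xi(z,v))$. Composing this map with the holomorphic restriction map $V\times\mathbb C^d\to T^*V$ gives the locally bi-Lipschitz map $\mathcal L$. Hence $\dim_{\mathbb R}J=4m$, and $J$ must be a complex subspace.

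The differential of the restriction map is thus a complex linear isomorphism from $J$ onto the tangent space of $T^*V$. Its inverse is the differential of $(z,\eta)\mapsto(z,E(z,\eta))$. Since $\mathcal L$ preserves null sets, the locally Lipschitz map $E$ satisfies the Cauchy–Riemann equations almost everywhere. So it is holomorphic.

By homogeneity and Riemann's extension theorem, $E$ extends across the zero section. A holomorphic map that is homogeneous of degree one is linear. ∎

### Step 3. The retraction

Define $P_z:\mathbb C^d\to T_z$ by $\eta(P_zx)=x\cdot E(z,\eta)$ for all $\eta\in T_z^*$. By Lemma 3, this is a linear projection onto $T_z$ that depends holomorphically on $z$.

If $\varphi$ is a geodesic in $V$ and $z=\varphi(t)$, then $\tilde\varphi(t)$ is a multiple of $\xi(z,\varphi'(t))$, by the reparametrization rule for dual maps. So $\tilde\varphi(t)$ annihilates $\ker P_z$. By (L3),
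$$x\in\Omega,\quad P_{\varphi(t)}(x-\varphi(t))=0\quad\Longrightarrow\quad F_\varphi(x)=t.\tag{7}$$

Let
$$M=\{(z,x)\in V\times\Omega:\ P_z(x-z)=0\},\qquad \Pi:M\to\Omega,\quad\Pi(z,x)=x.$$
The map $(z,x)\mapsto(z,x-z)$ identifies $M$ with an open subset of the holomorphic bundle $\ker P$. So $M$ is a complex manifold of dimension $d$.

*$\Pi$ is injective.* Suppose $(z,x),(z',x)\in M$ with $z\ne z'$. Applying (7) to the geodesic through $z$ and $z'$ gives two different values for $F_\varphi(x)$, which is absurd. Therefore $\Pi$ is a biholomorphism onto an open subset of $\Omega$.

*The image is closed in $\Omega$.* Let $(z_n,x_n)\in M$ with $x_n\to x\in\Omega$. Fix $z_0\in V$ and choose geodesics in $V$ with $\varphi_n(0)=z_0$ and $\varphi_n(t_n)=z_n$, $t_n\ge0$. By (7),
$$t_n=F_{\varphi_n}(x_n)\le c_\Omega(z_0,x_n),$$
which is bounded away from $1$. By Lemma 1, a subsequence of $(z_n)$ converges to some $z\in\Omega$. Then $z\in V$ and $(z,x)\in M$.

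So $\Pi$ is onto. The first component of $\Pi^{-1}$ is a holomorphic retraction onto $V$, with fibres $(z+\ker P_z)\cap\Omega$. This proves part 1.

### Step 4. Proof of part 2

It remains to show that each of (E) and (C) implies (TG). We adapt the argument of [KM1], which uses an idea of Thomas [T], to $C^2$ boundaries.

Let $A(\Omega)$ be the algebra of holomorphic functions that are continuous on $\overline\Omega$. Polynomials are dense in it. Indeed, functions holomorphic near $\overline\Omega$ are dense by the Henkin–Kerzman–Lieb theorem [Ra, Ch. VII]. For small $\epsilon>0$, the domains $\{r<\epsilon\}$ are strongly linearly convex, hence Runge [APS, Ch. 2].

Let $\varphi$ be a geodesic with $z=\varphi(0)$ and $z'=\varphi(t)$ in $V$, where $t>0$. Put $F=F_\varphi$. The cluster set of $F$ at a point $x\in\partial\Omega$ is connected, because $\partial\Omega$ is smooth. It lies in the zero set of $(x-\varphi)\cdot\tilde\varphi$. This disc algebra function is not identically zero, by (L0), so its zero set is totally disconnected. Hence $F\in A(\Omega)$. By (L0) again, $F(x)=\tau\in\mathbb T$ forces $x=\varphi(\tau)$.

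Suppose $\varphi(\tau)\notin\overline V$ for some $\tau\in\mathbb T$. Then $F(V)$ lies in a Jordan domain $U=\{\zeta\in\mathbb D:|\zeta-\tau|>\epsilon\}$. Let $g:U\to\mathbb D$ be a Riemann map with $g(0)=0$. The Schwarz lemma for $g^{-1}$ gives $|g(t)|>t$.

By the theorems of Carathéodory and Mergelyan, $g$ is a uniform limit of polynomials on $U$. Thus $g\circ F$ is a uniform limit of polynomials on $V$. We obtain a polynomial $Q$ with
$$Q(z)=0,\qquad \sup_V|Q|<1,\qquad |Q(z')|>t=c_\Omega(z,z').$$
This is incompatible with (E) and with (C).

Hence $\varphi(\mathbb T)\subset\overline V$. The maximum principle and relative polynomial convexity give $\varphi(\mathbb D)\subset V$. Relative polynomial convexity also makes $V$ closed. Theorem A is proved. ∎

## 4. An extension theorem for the ball

The notation from here on is independent of Sections 2 and 3. Let $\langle\cdot,\cdot\rangle$ be the Hermitian product on $\mathbb C^2$. Fix $\alpha,\beta>0$ with $\alpha^2+\beta^2=1$, and put
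$$\omega=e^{2\pi i/3},\qquad p_j=(\alpha\omega^j,\beta\omega^{-j}),\quad j=0,1,2.$$
These unit vectors are pairwise linearly independent. They satisfy $\sum p_j=0$ and $\operatorname{Re}\langle p_j,p_k\rangle=-\frac12$ for $j\ne k$.

For $\epsilon>0$ let
$$D_\epsilon=\Big\{\Big(v+(1+\epsilon)\sum\lambda_jp_j,\ \sum\lambda_j\Big):\ v\in\mathbb C^2,\ \lambda_j\in\mathbb C,\ |v|+\sum|\lambda_j|<1\Big\}.$$
This is a bounded balanced convex domain in $\mathbb C^2\times\mathbb C$ containing $\mathbb B\times\{0\}$.

Let $\mathcal S$ be the family of holomorphic maps $f:\mathbb B\to\mathbb D$ with $f(0)=0$. It is compact under locally uniform convergence. Call $f\in\mathcal S$ *exceptional* if all three functions $\zeta\mapsto f(\zeta p_j)$ are Blaschke products of degree at most two.

**Proposition 4.** *Let $\mathcal F\subset\mathcal S$ be compact and closed under the dilations $f(z)\mapsto f(sz)$, $0<s<1$. Suppose it contains no exceptional function. Then, for all small $\epsilon$, we have $D_\epsilon\cap(\mathbb C^2\times\{0\})=\mathbb B\times\{0\}$, and every $f\in\mathcal F$ extends to a holomorphic function $D_\epsilon\to\mathbb D$.*

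We extend the Cayley transform $h=(1+f)/(1-f)$ to a function with positive real part. For a parameter $0<\rho<\frac12$ put
$$g(z)=h((1-\rho)z).$$
We extend $g$ by a first-order correction, and $h-g$ by perturbing its Cauchy integral.

Constants $c,C,C_0$ depend only on $\mathcal F$ and $\alpha$. Constants $C_\rho$ may also depend on $\rho$. None depends on $f$ or $\epsilon$.

**Lemma 5.** *There are a map $a:\mathbb C^2\to\mathbb C^2$ and a function $q$, holomorphic on $\{|z|<(1-\rho)^{-1}\}$, with the following properties. The supremum norm and Lipschitz constant of $a$ are at most $C_0$. The functions $g,q$ and their derivatives of order at most two are bounded by $C_\rho$ on $\{|z|\le1+\rho\}$. For $\zeta\in\mathbb T$ and $j=0,1,2$, at the point $x=\zeta p_j$,*
$$\operatorname{Re}\langle a(x),p_j\rangle=-2,\tag{8}$$
$$\big|\operatorname{Re}\big[\zeta\big(q(x)-dg_x(a(x))\big)\big]\big|\le C_0\operatorname{Re}g(x).\tag{9}$$

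*Proof.* Let $\mathcal T$ be the space of real trigonometric polynomials of degree at most two, with the $L^2$ norm. A dot denotes the angular derivative. Let $\mu_j$ be the Herglotz measure of $\zeta\mapsto h(\zeta p_j)$, and consider the quadratic form
$$T\mapsto\int(T^2+\dot T^2)\,d\mu_j\qquad(T\in\mathcal T).$$
If it is degenerate, then $\mu_j$ is supported on the multiple zeros of a nonzero $T$. There are at most two such zeros, so $f(\zeta p_j)$ is a Blaschke product of degree at most two.

Hence at least one of the three forms is positive definite. The forms depend continuously on $f$. By compactness, there is $c>0$ such that for every $f\in\mathcal F$ one of them is at least $c\|T\|^2$.

Apply this to the dilation of $f$ corresponding to $g$. We obtain $p\in\{p_0,p_1,p_2\}$ such that, with $G(\zeta)=g(\zeta p)$ and $U=\operatorname{Re}G|_{\mathbb T}$,
$$\int_{\mathbb T}(T^2+\dot T^2)U\ge c\|T\|^2\qquad(T\in\mathcal T).$$
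The $n$th Taylor coefficient of $G$ has modulus at most $2(1-\rho)^n$. So there is $\gamma\in\mathcal T$ with $\|\gamma\|\le C$ and
$$\int_{\mathbb T}(\gamma T+\dot\gamma\dot T)U=6\int_{\mathbb T}T\operatorname{Re}(\zeta G')\qquad(T\in\mathcal T).$$

Integration by parts shows that the real function
$$W=(\gamma-\ddot\gamma)U-\dot\gamma\dot U-6\operatorname{Re}(\zeta G')$$
is orthogonal to $\mathcal T$. Thus $W=\operatorname{Re}(\zeta^3q_0)$, where
$$q_0(\zeta)=2\sum_{n\ge3}\widehat W(n)\zeta^{n-3},\qquad|\widehat W(n)|\le Cn(1-\rho)^n.$$

Let $P$ be the homogeneous quadratic polynomial that equals $1$ at $p$ and vanishes at the other two $p_j$. Define
$$q(z)=4\,dg_z(p)+P(z)\,q_0(\langle z,p\rangle).$$
The stated bounds on $g$ and $q$ follow from the coefficient estimates.

Set $a(\zeta p)=(-2-i\dot\gamma(\zeta))p$ on the circle $\mathbb Tp$, and $a=4p$ on the other two circles $\mathbb Tp_j$. The circles are disjoint, so $a$ extends to $\mathbb C^2$ with supremum norm and Lipschitz constant at most $C$. Property (8) is immediate.

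On the other two circles, the left side of (9) vanishes. On $\mathbb Tp$ we use $\dot U=\operatorname{Re}(i\zeta G')$ to get
$$\operatorname{Re}\big[\zeta(q-dg(a))\big]=\operatorname{Re}\big[\zeta^3q_0+(6+i\dot\gamma)\zeta G'\big]=(\gamma-\ddot\gamma)U.$$
This gives (9). ∎

**Lemma 6.** *Let $a$ satisfy (8), with supremum norm and Lipschitz constant at most $C_0$. Let $\epsilon$ be sufficiently small, depending only on $C_0$ and $\alpha$. For $(z,w)\in D_\epsilon$ with $w\ne0$, put $\zeta=w/|w|$ and $y=z+\epsilon wa(z)$. Then there are an index $k$ and a number $\Delta\ge0$ with*
$$|z-\zeta p_k|\le\Delta+\epsilon,\qquad 1-|y|\ge c|w|(\epsilon+\Delta^2).\tag{10}$$

*Proof.* Represent $(z,w)$ as in the definition of $D_\epsilon$. Write $\lambda_j=t_j\tau_j$ with $t_j\ge0$ and $|\tau_j|=1$. Put
$$L=\sum t_j\ge|w|,\qquad z_0=v+\sum\lambda_jp_j,\qquad M=\sum t_j|\tau_jp_j-z_0|^2.$$
The point $z_0$ is a convex combination of the unit vectors $\tau_jp_j$, with weights $t_j$, and of $v/(1-L)\in\mathbb B$. The variance identity gives $1-|z_0|^2\ge M$.

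Choose $k$ minimizing $|\tau_kp_k-z_0|$. Then $L|\tau_kp_k-z_0|^2\le M$. The circles $\mathbb Tp_j$ are disjoint, so $|\tau_jp_j-z_0|\ge c$ for $j\ne k$. Hence $\sum_{j\ne k}t_j\le CM$, and consequently
$$L|\zeta-\tau_k|\le2|w-L\tau_k|\le CM,\qquad\Big|\sum\lambda_jp_j-wp_k\Big|\le CM.$$

Set $\Delta=|z_0-\zeta p_k|$. It follows that $|w|\Delta^2\le CM$, that $|z-\zeta p_k|\le\Delta+\epsilon$, and that
$$y=z_0+\epsilon w(p_k+a(z))+O(\epsilon M).$$
By (8),
$$\operatorname{Re}\langle w(p_k+a(z)),z_0\rangle=-|w|+O\big(|w|(\Delta+\epsilon)\big).$$
Therefore
$$1-|y|^2\ge(1-C\epsilon)M+\epsilon|w|(2-C\Delta-C\epsilon).$$
Now use $M\ge c|w|\Delta^2$, and absorb the term in $\epsilon\Delta$ by the arithmetic–geometric mean inequality. This gives (10) for small $\epsilon$. ∎

Letting $w\to0$ in Lemma 6 shows that $(z,0)\in D_\epsilon$ implies $|z|\le1$. Since $D_\epsilon$ is open, its slice $\{w=0\}$ is exactly $\mathbb B\times\{0\}$.

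*Proof of Proposition 4.* Let $u=\operatorname{Re}h$. There is a probability measure $\mu$ on $\partial\mathbb B$ such that, for $y\in\mathbb B$,
$$h(y)=\int\Big(\frac2{(1-\langle y,\xi\rangle)^2}-1\Big)d\mu(\xi),\qquad u(y)=\int\frac{(1-|y|^2)^2}{|1-\langle y,\xi\rangle|^4}\,d\mu(\xi).$$
To see this, apply the Cauchy and invariant Poisson formulas [Ru, §§3.2–3.3] to dilations of $h$ and take a weak-star limit.

Take $a,q$ from Lemma 5, and let $\epsilon\le\rho$ be small. Put
$$K(t)=\frac2{(1-t)^2}-\frac2{(1-(1-\rho)t)^2},$$
$$H(z,w)=g(z)+\epsilon wq(z)+\int K\big(\langle z+\epsilon wa(\xi),\xi\rangle\big)\,d\mu(\xi).$$
Then $H(z,0)=h(z)$ for $z\in\mathbb B$. We show that $H$ is holomorphic with positive real part on $D_\epsilon$.

Fix $(z,w)\in D_\epsilon$ with $w\ne0$, and take $y,\zeta,k,\Delta$ from Lemma 6. Put
$$\delta=1-|y|,\qquad\Lambda=u(y)/\delta,\qquad b(\xi)=|1-\langle y,\xi\rangle|.$$
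By (10), $c\epsilon|w|\le\delta\le b\le2$.

*The measure.* Harnack's inequality on the disc through $0$ and $y$ gives
$$\Lambda\ge\tfrac12,\qquad u((1-s)y)\le2(s+\delta)\Lambda\quad(0\le s\le1).\tag{11}$$
For $\delta\le s\le1$, the Poisson kernel at $(1-s)y$ is at least $1/(16s^2)$ on $\{b\le s\}$. Hence $\mu\{b\le s\}\le64\Lambda s^3$. This bound is trivial for $s<\delta$ and for $s>1$. Summing over dyadic values of $s$ gives
$$\int b^{-11/4}\,d\mu\le C\Lambda.\tag{12}$$

*The integral term.* Let $t_0=\langle y,\xi\rangle$ and $t_1=\langle z+\epsilon wa(\xi),\xi\rangle$. We have $|\xi-y|^2\le2b$ and $|y-z|\le Cb$, so $|\xi-z|\le Cb^{1/2}$. For small $\epsilon$, therefore,
$$|t_1-t_0|\le C\epsilon|w|b^{1/2}\le C\epsilon^{1/2}b\le b/4.$$
For $0\le s\le1$ we have $|1-st_0|\ge b/2$. Thus $|1-st|\ge b/4$ for every $t$ on the segment $[t_0,t_1]$. In particular, the denominators in the definition of $H$ do not vanish on $D_\epsilon\times\partial\mathbb B$, so $H$ is holomorphic on $D_\epsilon$.

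The derivative $K'(t)$ is the difference of the values of $4s(1-st)^{-3}$ at $s=1$ and at $s=1-\rho$. On the segment this gives
$$|K'(t)|\le Cb^{-3}\min(1,\rho/b)\le C\rho^{1/4}b^{-13/4}.$$
By (12), the quantity $I=\int(K(t_1)-K(t_0))\,d\mu$ satisfies
$$|I|\le C\rho^{1/4}\epsilon|w|\Lambda.\tag{13}$$

*The smooth term.* Put $J=g(z)+\epsilon wq(z)-g(y)$ and $x=\zeta p_k$. Taylor's formula and (10) give
$$\big|J-\epsilon|w|\,\zeta\big(q(x)-dg_x(a(x))\big)\big|\le C_\rho\epsilon|w|(\Delta+\epsilon).$$
Also $\delta\le|y-x|\le C(\Delta+\epsilon)$. Using (11) with $s=\rho$, we get
$$\operatorname{Re}g(x)\le\operatorname{Re}g(y)+C_\rho(\Delta+\epsilon)\le\Lambda\big(2\rho+C_\rho(\Delta+\epsilon)\big).$$
So (9) yields
$$|\operatorname{Re}J|\le\epsilon|w|\Lambda\big(C\rho+C_\rho(\Delta+\epsilon)\big).\tag{14}$$

*Conclusion.* We have $H(z,w)=h(y)+I+J$ and $\operatorname{Re}h(y)=\Lambda\delta$. By (10), (13) and (14),
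$$\operatorname{Re}H(z,w)\ge\Lambda|w|\Big(c\epsilon+c\Delta^2-C\rho^{1/4}\epsilon-C_\rho\epsilon\Delta-C_\rho\epsilon^2\Big).$$
First fix $\rho$ so that $C\rho^{1/4}\le c/2$. Since $C_\rho\epsilon\Delta\le c\Delta^2+C_\rho^2\epsilon^2/(4c)$, the bracket is then positive for all small $\epsilon$, uniformly in $f$ and $(z,w)$.

Thus $\operatorname{Re}H>0$ on $D_\epsilon$, and $(H-1)/(H+1)$ is the required extension of $f$. ∎

## 5. Proofs of Theorems B and C

### A strictly convex subdomain

Take $\epsilon$ as in Proposition 4. Let $N_0$ be the norm with unit ball $D_\epsilon$. Then $N_0(z,0)=|z|$. Taking all $\lambda_j$ equal shows that $N_0(0,1)\le1$, so $N_0(z,w)\le|z|+|w|$.

Let $\Gamma$ be the standard Gaussian measure on $\mathbb C^2$. For $0<t<1$ define the norm
$$N(z,w)=(1-t)\int N_0(z+twx,w)\,d\Gamma(x)+t\Big(\sqrt{|z|^2+|w|^2}+|w|\Big),$$
and let $\Omega=\{N<1\}$. Jensen's inequality gives $N\ge N_0$, and $N(z,0)=|z|$. Therefore
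$$\Omega\subset D_\epsilon,\qquad V:=\Omega\cap\{w=0\}=\mathbb B\times\{0\}.$$

The Euclidean summand makes $\Omega$ strictly convex. For $w\neq0$, the integral equals $|w|$ times a Gaussian convolution of $N_0(\cdot,1)$, evaluated at $z/w$. So $\partial\Omega$ is real analytic there. It is also strongly convex there, because the Hessian of the Euclidean norm degenerates only in the radial direction.

Put $s=1+\epsilon/2$ and $s'=s/(1+\epsilon)<1$. Then $N_0(sp_j,s')\le s'$. Since $N\to N_0$ as $t\to0$, we can fix $t$ so that
$$(sp_j,s')\in\Omega,\qquad j=0,1,2.\tag{15}$$

### Proof of Theorem B

Take $\alpha=3/5$ and $\beta=4/5$. We claim that no $f\in\mathcal S$ is exceptional.

Suppose $f$ is exceptional, and let $\ell$ and $Q$ be its linear and quadratic Taylor terms. For a unit vector $p$, the Schwarz–Pick lemma applied to $f(\zeta p)/\zeta$ gives $|Q(p)|\le1-|\ell(p)|^2$. Equality holds exactly when $f(\zeta p)$ is a Blaschke product of degree at most two. Thus
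$$\mathbb T\ni\sigma\mapsto\big(1-|\ell(\alpha\sigma,\beta)|^2\big)^2-|Q(\alpha\sigma,\beta)|^2$$
is a nonnegative trigonometric polynomial of degree at most two. It has the three multiple zeros $\sigma=\omega^{2j}$, so it vanishes identically.

Write $\Phi(x,y)=f(\alpha x,\beta y)=\sum c_{kl}x^ky^l$ on $\mathbb D^2$. We have shown that every slice $\Phi(\sigma\zeta,\zeta)$, $\sigma\in\mathbb T$, is a Blaschke product of degree one or two.

Recall that an inner function $\sum a_n\zeta^n$ has $\sum|a_n|^2=1$. The sum $\sum n|a_n|^2$ is its degree if it is a finite Blaschke product, and is infinite otherwise. Averaging over $\sigma$ gives
$$\sum|c_{kl}|^2=1,\qquad 1\le n_1+n_2\le2,\qquad\text{where }\ n_1=\sum k|c_{kl}|^2,\ \ n_2=\sum l|c_{kl}|^2.$$

For $0<\theta<1$, the bidisc with radii $\sqrt\theta$ and $\sqrt{1-\theta}$ lies in $\mathbb B$. Parseval's identity and Jensen's inequality give
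$$1\ge\sum|c_{kl}|^2\Big(\frac\theta{\alpha^2}\Big)^k\Big(\frac{1-\theta}{\beta^2}\Big)^l\ge\Big(\frac\theta{\alpha^2}\Big)^{n_1}\Big(\frac{1-\theta}{\beta^2}\Big)^{n_2}.$$
The right side therefore has a maximum at $\theta=\alpha^2$. Differentiating there gives $n_1=\alpha^2(n_1+n_2)$. Hence $0<n_1\le18/25$.

On the other hand, $|\Phi|\le1$ and $\sum|c_{kl}|^2=1$, so $\Phi$ is inner. Since $n_1>0$, for some $k\ge1$ the coefficient of $x^k$ is a nonzero $H^\infty$ function of $y$. So $\Phi(\cdot,y)$ is a nonconstant inner function for almost every $y\in\mathbb T$. Averaging over $y$ gives $n_1\ge1$. This contradiction proves the claim.

Apply Proposition 4 with $\mathcal F=\mathcal S$, and form $\Omega$ as above. Every nonconstant function of norm one in $H^\infty(\mathbb B)$ is an element of $\mathcal S$ followed by an automorphism of $\mathbb D$. So $V$ has (E∞).

Suppose that $R:\Omega\to\overline{\mathbb B}$ is holomorphic and $R(z,0)=z$. Its linear part has the form $z+we$ with $e\in\mathbb C^2$. Since $\Omega$ is balanced, the Cauchy estimate shows that this linear part also maps $\Omega$ into $\overline{\mathbb B}$. By (15) and $\sum p_j=0$,
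$$1\ge\frac13\sum_j|sp_j+s'e|^2=s^2+s'^2|e|^2>1.$$
So no such $R$ exists. This proves both remaining assertions of Theorem B. ∎

### Proof of Theorem C

Take $\alpha=\beta=1/\sqrt2$. Let $\mathcal F$ consist of the functions in $\mathcal S$ of the form $\ell/(1-\ell_1)$, where $\ell,\ell_1$ are linear forms of norm at most one. This family is compact and closed under dilations.

If $f\in\mathcal F$ and $f(\zeta p_j)$ is a Blaschke product, then it has degree one, so $|\ell(p_j)|=1$. This can hold for at most one $j$. Thus Proposition 4 applies, and we form $\Omega$ as above.

Any two points of $\mathbb B$ lie on a disc $\zeta\mapsto\Psi(\zeta,0)$ with $\Psi\in\operatorname{Aut}\mathbb B$. The first component of $\Psi^{-1}$ is a linear fractional left inverse of this disc. After composition with an automorphism of $\mathbb D$ it belongs to $\mathcal F$, so it extends to a holomorphic map $\Omega\to\mathbb D$. The disc is therefore a geodesic of $\Omega$, which proves (TG). Along this disc both $c_V$ and $c_\Omega$ equal the pseudohyperbolic distance, which proves (C).

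The polynomial $2z_1z_2$ has norm one on $\mathbb B$ and equals $1$ at each $p_j$. Suppose it has an extension of norm one to $\Omega$. The quadratic Taylor term of the extension has the form
$$2z_1z_2+w\ell(z)+\lambda w^2,$$
with $\ell$ linear and $\lambda\in\mathbb C$. It is bounded by $1$ on $\overline\Omega$, since $\Omega$ is balanced.

By (15) and convexity, $\big((1+\tau\epsilon/2)p_j,\ \tau s'\big)\in\overline\Omega$ for $0\le\tau\le1$. Averaging the values at these three points gives
$$\big|(1+\tau\epsilon/2)^2+\lambda s'^2\tau^2\big|\le1.$$
This is false for small $\tau>0$. ∎

### Higher dimensions

For $d>3$, the domain
$$\Omega'=\{(z,w,x)\in\mathbb C^3\times\mathbb C^{d-3}:\ N(z,w)^2+|x|^2<1\}$$
is bounded and strictly convex, and it retracts onto $\Omega\times\{0\}$. Hence each of the five properties holds for $V\times\{0\}$ in $\Omega'$ exactly when it holds for $V$ in $\Omega$. Both counterexamples therefore exist in every dimension $d\ge3$.
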